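\documentclass[preprint,aps,prd,amsmath,amssymb]{revtex4-2}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{Coherent Rescattering and the Charge Distribution of\\
Disoriented Chiral Condensate to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the charge distribution of the pions from a disoriented chiral
condensate (DCC) when the $\pi^\pm$--$\pi^0$ mass difference and the $\pi\pi$
interaction act together. For an isosinglet cloud in one orbital state, neither
changes the distribution by itself. Jointly they convert charged pions into
neutral ones, at first order in the scattering lengths. For such a cloud in
boost-invariant expansion we obtain the final probabilities to all orders, for
every pion number and every initial isospin. For a large isosinglet the neutral
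fraction is below $f$ with probability
$[(e^{\kappa f}-1)/(e^{\kappa}-1)]^{1/2}$ instead of $\sqrt f$. The constant
$\kappa$ is fixed by the soft-pion theorem and the rapidity density, and does not
depend on the size of the mass difference. For spherical expansion we derive a
nonperturbative lower bound on the conversion in the classical limit. At a radius
of 4 fm it shifts the mean neutral fraction more than incoherent collisions do at
10 fm, and in the opposite direction.
\end{abstract}
\maketitle

\section{Introduction}

A high energy collision may leave behind a region in which the chiral order
parameter is tilted away from its vacuum direction \cite{dcc}. Such a disoriented
chiral condensate (DCC) has been sought in many experiments \cite{rev}, and it is
again being discussed in connection with isospin anomalies in heavy ion data
\cite{iso}. A DCC decays into many soft pions that share an orbital wavefunction
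and an isospin direction. If the direction is random, the neutral fraction
$f=N_0/N$ of the $N$ pions follows the law
\begin{equation}
\frac{dP}{df}=\frac{1}{2\sqrt f}. \label{old}
\end{equation}

Huang and Suzuki \cite{hs} asked how much of (\ref{old}) survives in the final
state. They observed that the mass difference
$\Delta=m(\pi^\pm)-m(\pi^0)=4.6$ MeV dephases states of very different $N_0$, and
then described charge exchange by a Boltzmann equation. The collisions push $f$
toward $1/3$, and were found to matter only for a radius of 10 fm or more. Cohen
\cite{cohen} pointed out that coherence can amplify isospin violation and move
$\langle f\rangle$ away from $1/3$. He proposed a tilted law
$\propto e^{N\delta f}/\sqrt f$, with the sign and size of $\delta$ left open.
Isospin violation at the production stage was considered in Ref.~\cite{ab}.

In this paper we treat the mass difference and the interaction simultaneously, at
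the level of amplitudes. This gives a conversion of charged into neutral pions
that is linear in the scattering lengths and is absent from the Boltzmann
equation. For a cloud in a single orbital state undergoing boost-invariant
expansion, we sum the effect to all orders for any $N$ and any initial isospin.
For a large isosinglet, (\ref{old}) is replaced by
\begin{equation}
\frac{dP}{df}=\frac{\kappa\,e^{\kappa f}}
{2\sqrt{(e^{\kappa}-1)(e^{\kappa f}-1)}},\qquad
\kappa=\frac{3\pi}{4f_\pi^2}\,\frac{1}{S_\perp}\frac{dN}{dy}, \label{new}
\end{equation}
where $S_\perp$ is the transverse area of the cloud, $dN/dy$ its rapidity density
and $f_\pi=93$ MeV. We also bound the effect from below for the spherical cloud of
Ref.~\cite{hs}.

\section{Isospin Dynamics of DCC}

We take the pions to be nonrelativistic and to occupy one normalized orbital
state $\phi(\mathbf r,t)$, whose volume $V(t)=(\int|\phi|^4d^3r)^{-1}$ grows in a
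prescribed way. Isospin breaking is kept only in the rest masses, and $m$ denotes
the pion mass. The $N$-pion states then contain each isospin $I=N,N-2,\dots$
exactly once. With $a_\pm^\dagger=(a_1^\dagger\pm ia_2^\dagger)/\sqrt2$, the
isosinglet is \cite{horn}
\begin{equation}
|I=0;N\rangle\propto
(a_0^{\dagger2}+2a_+^\dagger a_-^\dagger)^{N/2}|0\rangle, \label{singlet}
\end{equation}
and it reproduces (\ref{old}) at large $N$.

Two slow pions of total isospin $0$ or $2$ interact through a contact potential
whose strength is $-4\pi/m$ times the scattering length. Weinberg's values
\cite{wein} give the strengths $\lambda_0=-7/(8f_\pi^2)$ and
$\lambda_2=1/(4f_\pi^2)$. The product $\mathbf t_1\cdot\mathbf t_2$ of the two
isospins is $-2$ and $1$ in these channels, so the strength is a constant plus
$c\,\mathbf t_1\cdot\mathbf t_2$ with $c=(\lambda_2-\lambda_0)/3$. Summing over
pairs and dropping a function of $N$, we obtain
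\begin{equation}
H(t)=\Delta\,(N-N_0)+\frac{G(t)}{2N}\,\mathbf I^2,\qquad
G(t)=\frac{cN}{V(t)},\qquad c=\frac{3}{8f_\pi^2}. \label{H}
\end{equation}
This is the Hamiltonian of an antiferromagnetic spin-1 condensate
\cite{law,zhang}, with $\Delta$ in place of the quadratic Zeeman shift. That such
a shift sets off spin mixing is well known for atoms \cite{kron}.

The restriction to one orbital is an assumption beyond first order in the
interaction, but at first order it is exact. The first-order change in the
probability of a given $N_0$ is $i\int dt\,\langle[H_{\rm int},\Pi]\rangle$, where
$\Pi$ projects on that $N_0$ and the average is taken in the freely evolving
state. This state and its image under $\Pi$ both have all pions in the freely
spreading orbital. Only the part of $H_{\rm int}$ retained in (\ref{H}) therefore
contributes.

The first term of (\ref{H}) conserves $N_0$ and the second annihilates
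(\ref{singlet}), so neither alone changes the charge distribution. To see what
they do together, start from (\ref{singlet}) at time $t_0$ and let $G$ decrease to
zero. Integrating $d\langle H\rangle/dt=\dot G\langle\mathbf I^2\rangle/2N$ gives
the sum rule
\begin{equation}
\langle f\rangle_{t=\infty}=\frac13+\frac{1}{2\Delta N^2}
\int_{t_0}^\infty|\dot G|\,\langle\mathbf I^2\rangle\,dt . \label{sum}
\end{equation}
Thus the mean neutral fraction increases for \emph{every} expansion law and every
even $N$.

At lowest order $\langle\mathbf I^2\rangle$ may be evaluated with free evolution.
For $I_3=0$ the part of $\mathbf I^2$ that conserves $N_0$ is
$2N_0(N-N_0)+N+N_0$, and its mean in (\ref{singlet}) is $4N(N+3)/15$. The
remainder changes $N_0$ by two units. Its mean cancels the first part at $t_0$ and
oscillates as $\cos2\Delta(t-t_0)$. An integration by parts in (\ref{sum}) gives
\begin{equation}
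\langle f\rangle_{t=\infty}=\frac13+\frac{4}{15}\Big(1+\frac3N\Big)
\int_{t_0}^\infty G(t)\sin2\Delta(t-t_0)\,dt+O(c^2). \label{first}
\end{equation}

The dephasing found in Ref.~\cite{hs} does not remove this term. States of very
different $N_0$ do lose their relative phase quickly, but the interaction connects
only $N_0$ with $N_0\pm2$. The phase between these neighbors changes on the time
scale $1/2\Delta\simeq21$ fm, however large $N$ is. The Boltzmann collision rate,
in contrast, is proportional to the density times
$\sigma(\pi^+\pi^-\to\pi^0\pi^0)=m^2c^2/2\pi$. It is of second order in $c$, and
of order $1/N$ at fixed $G$ and $V$.

\section{Coherent Rescattering to All Orders}

In a boost-invariant longitudinal expansion \cite{bj}, a uniform cloud covering a
rapidity interval $\delta y$ has $V=S_\perp t\,\delta y$ at proper time $t$. Then
\begin{equation}
G(t)=\frac{\kappa}{2\pi t}, \label{G}
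\end{equation}
with $\kappa$ as in (\ref{new}). We follow a state of definite $N$, $I$ and $I_3$
from $t_0$ to $t=\infty$, in the limit $\Delta t_0\to0$.

By charge conjugation we may take $I_3=M\ge0$. Write $N-M=2n+p$ with $p=0$ or $1$,
and set
\[
\alpha=p+\tfrac12,\qquad \beta=M+1,\qquad q=e^{-2\kappa/N}.
\]
The initial isospin is $I=M+p+2j$ and the final number of neutral pions is
$N_0=p+2l$, where $0\le j,l\le n$. Throughout, $k=n-l$ is the number of
$\pi^-$'s. We shall show that the probability of the transition $j\to l$ is
\begin{align}
P_0(l)&=q^{\alpha k}\,\frac{(q;q)_n}{(q;q)_l\,(q;q)_k}\,
\frac{(q^\alpha;q)_l\,(q^\beta;q)_k}{(q^{\alpha+\beta};q)_n}, \label{P0}\\
P_j(l)&=\frac{P_0(l)\,Q_j(l)^2}{\sum_{l'}P_0(l')\,Q_j(l')^2}, \label{Pj}
\end{align}
where $(a;q)_r=\prod_{i=0}^{r-1}(1-aq^i)$ and
\begin{equation}
Q_j(l)=\sum_{r=0}^{j}
\frac{(q^{-j};q)_r\,(q^{j+\alpha+\beta-1};q)_r\,(q^{-l};q)_r}
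{(q^{\alpha};q)_r\,(q^{-n};q)_r\,(q;q)_r}\,q^r . \label{hahn}
\end{equation}
The $Q_j$ are the $q$-Hahn polynomials: they have degree $j$ in $q^{-l}$ and are
orthogonal with the weight (\ref{P0}) \cite{kls}. Any isospin-invariant initial
ensemble is a mixture of the states considered, so these formulas cover it as
well.

The derivation uses the fact that (\ref{H}) with (\ref{G}) is a pairing
Hamiltonian with a $1/t$ coupling. Such models are integrable \cite{sin,yuz}, and
are solved formally by the integrals known for the Knizhnik--Zamolodchikov
equations \cite{kz}. Explicit transition probabilities have been obtained for
models with a few levels \cite{few}, and late-time states for spin models started
in their ground state \cite{spin}. The appearance of $q$-polynomials is natural in
view of the relation of these equations to quantum groups \cite{dk}, and Mimachi
\cite{mim} found $q$-Racah polynomials in the corresponding Fuchsian connection
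problem. We have not found (\ref{P0}) and (\ref{Pj}) in this literature, and we
derive them directly.

Let $|\Omega\rangle$ be the normalized state of $p$ neutral and $M$ positive
pions. Define
\[
K_0^+=\tfrac12a_0^{\dagger2},\quad K_c^+=a_+^\dagger a_-^\dagger,\quad
2K_0^z=N_0+\tfrac12,\quad 2K_c^z=N_++N_-+1,
\]
and $K_a^-=(K_a^+)^\dagger$ for $a=0,c$. These obey $[K_a^-,K_a^+]=2K_a^z$ and
$[K_a^z,K_a^+]=K_a^+$. Both $K_a^-$ annihilate $|\Omega\rangle$, on which
$2K_0^z=\alpha$ and $2K_c^z=\beta$. The charge eigenstates are
\[
e_k=(K_0^+)^l(K_c^+)^k|\Omega\rangle,\qquad
\|e_k\|^2=l!\,(\alpha)_l\;k!\,(\beta)_k ,
\]
where $(\alpha)_l=\alpha(\alpha+1)\cdots(\alpha+l-1)$. With
$K^\pm=K_0^\pm+K_c^\pm$ and $\cK=K^+K^-$ one has $\mathbf I^2=N(N+1)-4\cK$. The
eigenvalues of $\cK$, and its diagonal elements in the charge basis, are
\begin{equation}
\mu_j=(n-j)(n+j+\alpha+\beta-1),\qquad d_k=l(l+\alpha-1)+k(k+\beta-1).
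\end{equation}
The $\mu_j$ decrease strictly from $\mu_0$ to $0$. We call the unit eigenvectors
$\chi_j$; in particular
$\chi_0=(K^+)^n|\Omega\rangle/\sqrt{n!\,(\alpha+\beta)_n}$.

Put $x=2\Delta t$ and $\eta=\kappa/\pi N$, and let $\hat k$ and $\hat d$ have the
eigenvalues $k$ and $d_k$ on $e_k$. Up to an overall phase the Schr\"odinger
equation is
\begin{equation}
\big(x\partial_x+ix\hat k+g\cK\big)\Psi=0,\qquad g=-i\eta . \label{ode}
\end{equation}
To make the integrals below converge we give $g$ a small positive real part, with
$\epsilon=\mu_0\,{\rm Re}\,g<1/2$, and remove it at the end. For any solution
define
\begin{equation}
\Psi^{\rm in}=\lim_{x\to0}x^{g\cK}\Psi,\qquad
\Psi^{\rm out}=\lim_{x\to\infty}x^{g\hat d}e^{ix\hat k}\Psi . \label{inout}
\end{equation}
The first limit exists because $x^{g\cK}\Psi$ obeys a linear equation whose
coefficient is $O(x^{-\epsilon})$. For the second, choose $W$ with
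$i[\hat k,W]=-g(\cK-\hat d)$. Then
$x^{g\hat d}e^{ix\hat k}(1+W/x)^{-1}\Psi$ obeys an equation whose coefficient is
$O(x^{\epsilon-2})$, and the factor $(1+W/x)^{-1}$ does not affect the limit. Both
coefficients are integrable, uniformly in $\epsilon$. Hence the map
$U:\Psi^{\rm out}\mapsto\Psi^{\rm in}$ is continuous in $g$ down to
${\rm Re}\,g=0$. There it is unitary, and
\[
P_j(l)=|U_{jk}|^2,\qquad U_{jk}=\langle\chi_j|Ue_k\rangle/\|e_k\| .
\]

We next construct solutions of (\ref{ode}). Let $B(u)=K_0^+/u+K_c^+/(u-1)$, let
$\cB=B(u_1)\cdots B(u_n)|\Omega\rangle$, and let $\cB_i$ be the same vector with
$B(u_i)$ omitted. The commutation relations give
\[
[\hat k,B(u)]=uB(u)-K^+,\qquad
[[K^-,B(u)],B(u')]=2\,\frac{B(u')-B(u)}{u-u'},
\]
and therefore
\begin{align*}
\hat k\,\cB&=\Big(\sum_iu_i\Big)\cB-K^+\sum_i\cB_i,\\
K^-\cB&=\sum_i\Big(\frac{\alpha}{u_i}+\frac{\beta}{u_i-1}
+\sum_{i'\ne i}\frac{2}{u_i-u_{i'}}\Big)\cB_i .
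\end{align*}
With the weight
\begin{equation}
\Phi=\prod_ie^{-ixu_i}u_i^{g\alpha}(1-u_i)^{g\beta}
\prod_{i<i'}(u_{i'}-u_i)^{2g} \label{Phi}
\end{equation}
these two identities combine into
\begin{equation}
\big(x\partial_x+ix\hat k+g\cK\big)\Phi\cB
=K^+\sum_i\frac{\partial}{\partial u_i}(\Phi\cB_i). \label{exact}
\end{equation}
Let the $u_i$ be ordered along paths that end at $0$, at $1$, or at infinity in
the direction $-i$. Since ${\rm Re}\,g>0$, the integrals of both sides converge
absolutely, and $\Phi\cB_i$ vanishes at both ends of the range of $u_i$. So
$\int\Phi\cB\,d^nu$ solves (\ref{ode}).

Place $l$ variables on the ray $u=-iw/x$ and $k$ variables on the ray
$u=1-iw'/x$, with $w,w'>0$. Apart from a constant factor, the solution is
\begin{align}
T_k={}&e^{-ikx}x^{-gd_k}\int d\rho_l^{\alpha}(w)\,d\rho_k^{\beta}(w')\,
\prod_{a,b}\Big(1+i\,\frac{w_a-w_b'}{x}\Big)^{2g}\nonumber\\
&\times\prod_{a=1}^l\Big(1+\frac{iw_a}{x}\Big)^{g\beta}
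\Big(K_0^++\frac{w_aK_c^+}{w_a-ix}\Big)\nonumber\\
&\times\prod_{b=1}^k\Big(1-\frac{iw_b'}{x}\Big)^{g\alpha}
\Big(K_c^++\frac{w_b'K_0^+}{w_b'+ix}\Big)|\Omega\rangle . \label{T}
\end{align}
All powers are principal values, and
\[
d\rho_l^\alpha(w)=\prod_{a<a'}(w_{a'}-w_a)^{2g}
\prod_ae^{-w_a}w_a^{g\alpha-1}dw_a,\qquad 0<w_1<\dots<w_l .
\]
The total mass of this measure is the Laguerre form of Selberg's integral
\cite{selberg}, valid for ${\rm Re}\,g>0$:
\begin{equation}
L_l(\alpha)=\int d\rho_l^\alpha
=\prod_{r=0}^{l-1}\frac{\Gamma(g\alpha+gr)\,\Gamma(g+gr)}{\Gamma(g)} .
\end{equation}
At large $x$ the integral in (\ref{T}) is $L_l(\alpha)L_k(\beta)e_k+O(1/x)$. Since
$\epsilon<1$, the remainder drops out of (\ref{inout}), and
$T_k^{\rm out}=L_l(\alpha)L_k(\beta)e_k$.

For small $x$ we note that $\mu_0-d_k=2kl+\beta l+\alpha k$. Multiplying (\ref{T})
by $x^{g\mu_0}$ therefore cancels $x^{-gd_k}$ and turns each base $1+iv/x$ into
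$x+iv$. The limit $x\to0$ can then be taken under the integral by dominated
convergence. Each operator factor tends to $K^+$. With $z=e^{i\pi g}$, the scalar
factors tend to
\[
z^{{\rm sgn}(w_a-w_b')}|w_a-w_b'|^{2g},\qquad z^{\beta/2}w_a^{g\beta},\qquad
z^{-\alpha/2}(w_b')^{g\alpha}.
\]
Every interleaving of the $w$'s with the $w'$'s thus gives $L_n(\alpha+\beta)$
times a power of $z$. The sum over interleavings is the Gaussian binomial
coefficient,
\begin{equation}
\sum z^{\sum_{a,b}{\rm sgn}(w_a-w_b')}=\qb nk
=\prod_{r=1}^k\frac{z^{n+1-r}-z^{r-n-1}}{z^r-z^{-r}} . \label{shuffle}
\end{equation}
Because ${\rm Re}\,g>0$ and $\mu_0$ is the largest eigenvalue, the limit of
$x^{g\mu_0}T_k$ is the $\chi_0$ component of $T_k^{\rm in}$. Writing
$\Lambda_l(\alpha)=L_l(\alpha)\sqrt{l!\,(\alpha)_l}$, we have found
\begin{equation}
U_{0k}=z^{(\beta l-\alpha k)/2}\qb nk
\frac{\Lambda_n(\alpha+\beta)}{\Lambda_l(\alpha)\Lambda_k(\beta)} . \label{U0}
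\end{equation}
At $g=-i\eta$ we have $z=q^{-1/2}$, and $|\Gamma(iv)|^2=\pi/(v\sinh\pi v)$ gives
\[
|\Lambda_l(\alpha)|^2=\Big(\frac{4\pi\sinh\pi\eta}{\eta}\Big)^{l}
\frac{q^{l(l+\alpha)/2}}{(q^\alpha;q)_l\,(q;q)_l},\qquad
\qb nk=\frac{q^{-kl/2}\,(q;q)_n}{(q;q)_l\,(q;q)_k}.
\]
In $|U_{0k}|^2$ the powers of $q$ add up to
$\frac12(\alpha k-\beta l)-kl+\frac12(2kl+\alpha k+\beta l)=\alpha k$. This proves
(\ref{P0}).

The higher isospins require no further integration. Return to ${\rm Re}\,g>0$, and
let $D_j$ be the solution with the first $n-j$ variables on the ray from $0$ and
the last $j$ on the segment $(0,1)$. For $x\le1$ each ray variable contributes at
most a factor $|x^{-g(\alpha+\beta)}|$, and each pair containing a ray variable at
most $|x^{-2g}|$, times an integrable function independent of $x$. The exponents
add up to
\[
(n-j)(\alpha+\beta)+(n-j)(n-j-1)+2j(n-j)=\mu_j .
\]
Thus $D_j=O(|x^{-g\mu_j}|)$, which implies
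\begin{equation}
\langle\chi_i|D_j^{\rm in}\rangle=0\qquad(i<j). \label{flag}
\end{equation}

To express $D_j$ through the $T_k$, deform the segment into the path
$0\to-iR\to1-iR\to1$ and let $R\to\infty$, as is done for Coulomb gas integrals
\cite{df}. All bases in (\ref{Phi}) keep a nonnegative real part, so principal
values apply throughout. The bottom of the path is suppressed by $e^{-xR}$.
Consider the term in which $j-k$ variables descend from $0$ and $k$ ascend to $1$.
The reversed orientation of the latter gives $(-1)^k$. The powers $u^{g\alpha}$ on
the first ray and $(1-u)^{g\beta}$ on the second give $z^{(\beta k-\alpha l)/2}$.
Each descending pair gives $z^{-1}$, and each ascending pair gives $z$. Finally,
the descending variables interleave with the $n-j$ already on that ray, which
gives a sum of the form (\ref{shuffle}). Up to a nonzero factor independent of
$k$,
\begin{equation}
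D_j\propto\sum_{k=0}^j(-1)^kz^{k(\alpha+\beta)/2+k(j-1)}\qb{n-k}{j-k}T_k .
\label{D}
\end{equation}

Now let $R_i(k)=U_{ik}/U_{0k}
=\langle\chi_i|T_k^{\rm in}\rangle/\langle\chi_0|T_k^{\rm in}\rangle$. We found
above that $\langle\chi_0|T_k^{\rm in}\rangle\propto z^{-k(\alpha+\beta)/2}\qb nk$.
Using $\qb nk\qb{n-k}{j-k}=\qb nj\qb jk$, we obtain from (\ref{flag}) and
(\ref{D})
\begin{equation}
\sum_{k=0}^j(-1)^kz^{k(j-1)}\qb jkR_i(k)=0,\qquad j=i+1,\dots,n . \label{diff}
\end{equation}
This system is triangular, so its solutions form a space of dimension $i+1$. The
$q$-binomial theorem,
\[
\sum_{k=0}^j(-v)^k\qb jk=\prod_{r=0}^{j-1}\big(1-vz^{j-1-2r}\big),
\]
taken at $v=z^{j-1-2s}$, shows that $z^{-2sk}$ is a solution for $s=0,\dots,i$.
Hence $R_i$ is a polynomial of degree at most $i$ in $z^{-2k}$. By continuity this
remains true at $g=-i\eta$, where $z^{-2k}=q^nq^{-l}$. There the unitarity of $U$
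says that $R_0,\dots,R_n$ are orthonormal with the weight $P_0$. Each $R_j$ is
therefore a multiple of $Q_j$, which proves (\ref{Pj}).

\section{Final Charge Distribution}

For the isosinglet, $\alpha=1/2$, $\beta=1$ and $n=N/2$. Let
$\varphi(s)=e^{\kappa s/N}-1$. Taking the difference of successive values of $l$
shows that (\ref{P0}) is equivalent to
\begin{equation}
{\rm Prob}(N_0\le2l)=\prod_{r=l+1}^{N/2}\frac{\varphi(2r)}{\varphi(2r+1)} .
\label{cdf}
\end{equation}
The ratio $\varphi(s)/\varphi(s+1)$ increases with $s$. The square of each factor
therefore lies between $\varphi(2r-1)/\varphi(2r+1)$ and
$\varphi(2r)/\varphi(2r+2)$, and both products telescope:
\begin{equation}
\frac{\varphi(2l+1)}{\varphi(N+1)}\le\big[{\rm Prob}(N_0\le2l)\big]^2
\le\frac{\varphi(2l+2)}{\varphi(N+2)} .
\end{equation}
As $N\to\infty$ at fixed $\kappa$ and $f=2l/N$, both bounds tend to
$(e^{\kappa f}-1)/(e^\kappa-1)$. This establishes (\ref{new}). The mean of that
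distribution is
\begin{equation}
\langle f\rangle=1-\frac2\kappa\left(1-
\frac{\arctan\sqrt{e^\kappa-1}}{\sqrt{e^\kappa-1}}\right). \label{mean}
\end{equation}

The result can be checked against perturbation theory. To first order in $\kappa$,
(\ref{P0}) is the free distribution reweighted by $1+3\kappa l/2N$. The free
variance of $l$ is $N(N+3)/45$, so
$\langle f\rangle=\frac13+\frac{\kappa}{15}(1+3/N)$. This agrees with
(\ref{first}) and (\ref{G}) for every even $N$. To the same order (\ref{new}) has
the form proposed by Cohen, with his parameter now determined as
$N\delta=3\kappa/4$. The two forms differ at higher orders.

Several features of (\ref{new}) deserve comment. First, it does not contain
$\Delta$. A smaller mass difference only postpones the conversion, because the
$1/t$ interaction has no time scale of its own. The same discontinuity at zero
splitting is known in the spin models \cite{spin}. Second, the two ends of the
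distribution behave oppositely. Relative to (\ref{old}), the density of Centauro
events ($f\to0$) is multiplied by $\sqrt{\kappa/(e^\kappa-1)}<1$, while that of
anti-Centauro events ($f\to1$) is multiplied by $\kappa/(1-e^{-\kappa})>1$. For
$\kappa>\ln2$ the distribution has a minimum at $f=(\ln2)/\kappa$ and a second
peak at $f=1$. Third, strong coherent rescattering drives the cloud to $f=1$,
whereas strong incoherent rescattering drives it to $f=1/3$.

For an estimate we adopt the initial density $N/V(t_0)=mf_\pi^2$ of
Ref.~\cite{hs}. Then $G(t_0)=3m/8\simeq52$ MeV and $\kappa=3\pi mt_0/4$, so
$t_0=1.8$ fm corresponds to $\kappa=3$. For this value (\ref{mean}) gives
$\langle f\rangle=0.54$. The probability of $f<0.1$ falls from $0.32$ to $0.14$,
and that of $f>0.9$ rises from $0.05$ to $0.15$. As Cohen emphasized, a shift of
the mean is not averaged away when several independent domains are produced.

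A spherical cloud does not obey (\ref{G}), but its conversion can be bounded to
all orders in the classical limit, $N\to\infty$ at fixed $G(t)$. In this limit the
singlet becomes an ensemble of real isospin directions, with the initial fraction
$f_0$ distributed according to (\ref{old}) \cite{rev}. Each member follows
Hamilton's equations \cite{zhang,hepp}. Put $a_0=\sqrt{Nf}$ and
$a_\pm=\sqrt{N(1-f)/2}\,e^{-i\theta}$, and define
$X+iY=2\sqrt{f(1-f)}\,e^{i\theta}$ and $Z=2f-1$. Then
$H/N=\Delta(1-f)+GY^2/2$, and
\begin{equation}
\dot X=-(\Delta+2GZ)Y,\qquad \dot Y=\Delta X,\qquad \dot Z=2GXY .
\end{equation}
We now count time from the decay of the DCC, so that $Y(0)=0$ and
$\dot Y(0)=2\Delta\sqrt{f_0(1-f_0)}$. The argument that gave (\ref{sum}) holds
event by event:
\begin{equation}
f(\infty)-f_0=\frac1{2\Delta}\int_0^\infty|\dot G|\,Y^2dt,\qquad
\ddot Y=-\Delta(\Delta+2GZ)\,Y. \label{cl}
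\end{equation}

The expansion law of Ref.~\cite{hs} is $G=G_0\tau^{-3}$, with $G_0=3m/8$ and
$\tau=1+t/t_D$. Here $t_D=R_D/v_{\rm d}\simeq mR_D^2$ for an initial radius $R_D$
and an expansion velocity $v_{\rm d}\simeq1/mR_D$. Let
$\omega^2=\Delta(\Delta+2G_0)$. Since $Z\le1$, we have
$\Delta(\Delta+2GZ)\le\omega^2/\tau^2$ whenever
$\tau^2+\tau+1\le\omega^2/\Delta^2\simeq23.8$, and in particular for $\tau\le4$.
The solution of $\ddot h=-\omega^2h/\tau^2$ with $h(0)=0$ and $\dot h(0)=1$ is
\[
h=\frac{t_D}{\nu}\sqrt\tau\,\sin(\nu\ln\tau),\qquad
\nu^2=\omega^2t_D^2-\tfrac14 ,
\]
where $\nu$ is real for the radii considered below. While $\tau\le4$ and $Y$ and
$h$ are positive, the Wronskian $\dot Yh-Y\dot h$ starts from zero and cannot
decrease, so $Y/h$ cannot decrease. Hence $Y\ge\dot Y(0)\,h$ for
$\ln\tau\le s_*=\min(\pi/\nu,\ln4)$. Keeping only this interval in (\ref{cl}), we
obtain
\begin{equation}
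f(\infty)\ge f_0+\xi\,f_0(1-f_0),\qquad
\xi=\frac{6\Delta G_0t_D^2}{\nu^2}\int_0^{s_*}e^{-2s}\sin^2\nu s\;ds .
\label{bound}
\end{equation}
Averaging over $f_0$ gives $\langle f\rangle\ge\frac13+\frac{2}{15}\xi$.

For $R_D=4$, $5$ and $10$ fm, the elementary integral gives $\xi\simeq0.42$,
$0.58$ and $0.39$. The mean neutral fraction thus rises by more than $0.05$,
$0.07$ and $0.05$, respectively. The Boltzmann equation of Ref.~\cite{hs} can be
written $df/d{\cal F}=-\frac14(3f-1)(f+1)$, where the collision exponent $\cal F$
reaches $0.19$, $0.24$ and $0.48$ for these radii. To first order it lowers the
mean by ${\cal F}/15$, that is, by $0.013$, $0.016$ and $0.032$. With the same
density and the same expansion, the coherent effect is the larger one, and it is
appreciable well below 10 fm.

These results are exact consequences of (\ref{H}), and their use for a real DCC
has limits. Equation (\ref{new}) takes $\Delta t_0\to0$ first and $N\to\infty$
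afterwards. By (\ref{first}), starting at $t_0=1.8$ fm instead reduces the
first-order shift by about $16\%$, whatever $N$ is. The longitudinal expansion
must also last long compared with $1/2\Delta$. This requires a wide cloud, since
the transverse spreading time $mR_D^2$ is 18 fm for $R_D=5$ fm and 71 fm for
$R_D=10$ fm; for smaller clouds (\ref{bound}) is the more relevant statement. We
have not calculated higher chiral corrections at the initial density, or the
reaction of the mean field on the shape of the cloud. Finally, collisions that
remove pions from the common orbital are not contained in (\ref{H}). At finite $N$
they act in addition to the coherent conversion, and will erode the extreme ends
of the distribution as described in Ref.~\cite{hs}.

\end{document}
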